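\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Mbf}{\mathbf{M}}
\newcommand{\bbf}{\mathbf{b}}
\newcommand{\Cbf}{\mathbf{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\Train}{\textnormal{\textsc{Train}}}

\title{Training a deep ReLU neural network with one input and one output is $\ER$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ReLU network with one hidden layer and a scalar output can be trained to optimality by guessing which neurons are active on which examples and then solving a convex problem. This places the training problem in $\NP$. It has been open whether deeper networks with a scalar output admit such certificates.

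We show that they do not, unless $\NP=\ER$. For every fixed number of hidden layers greater than one, deciding whether a fully-connected ReLU network can fit a rational data set is complete for the existential theory of the reals. This holds when the input and the output are single real numbers and all hidden layers have the same width. Moreover, an exact fit may require any prescribed real algebraic number.

The proof is an identifiability argument. The data force enough non-differentiability points to reveal which ones come from the first layer. The positions of these points then become the unknowns of an arbitrary polynomial system.
\end{abstract}

\section{Introduction}

Deep ReLU networks are a standard tool for regression and classification. To obtain one, the user fixes an architecture and searches for parameters that reproduce a list of examples. In practice this search is heuristic. It is therefore natural to ask how hard it is to carry out exactly, and which features of the architecture make it hard.

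With one hidden layer the answer is known. If the output is a scalar, the algorithm of Arora, Basu, Mianjy and Mukherjee \cite{ABMM} reduces training to a combinatorial search followed by convex optimization, and the problem lies in $\NP$. With two outputs, Bertschinger, Hertrich, Jungeblut, Miltzow and Weber \cite{BHJMW} proved that it is complete for $\ER$, the class of problems that reduce to solving polynomial systems over the reals. The authors of \cite{ABMM} singled out two or more hidden layers as a harder open case. For deep fully-connected networks with a scalar output, training is known to be $\NP$-hard and to belong to $\ER$. To our knowledge, its place between these two bounds has not been determined.

Our main contribution is a {\em completeness statement} that settles this question (Theorem \ref{thm:main}). From two hidden layers on, training is $\ER$-complete, already for functions from $\RR$ to $\RR$. None of the three parameters involved can be lowered: the input and output dimensions are one, and a single hidden layer gives a problem in $\NP$. We also show that the zero-error parameters can encode any compact algebraic set defined over $\QQ$ (Theorem \ref{thm:univ}), and we draw the consequence for risk minimization (Corollary \ref{cor:risk}).

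The difficulty is that no weight of a fully-connected network is prescribed, so a reduction has to control every way of using the second hidden layer. We gain this control by counting the non-differentiability points of the function. Like Bona-Pellissier, Bachoc and Malgouyres \cite{BBM}, we locate the first layer among these points. They use this step to prove that parameters are unique. We use it to fix the combinatorial structure of a network while leaving its real parameters free.

Section \ref{sec:related} reviews earlier work and Section \ref{sec:nn} fixes the notation. The results are stated and discussed in Section \ref{sec:main}. Section \ref{sec:sketch} outlines the argument, and the appendices contain the complete proofs.

\section{Related work}\label{sec:related}

\subsection{Complexity of training}

\subsubsection{One hidden layer}

The algorithm of \cite{ABMM} enumerates the activation patterns of the hidden neurons on the data. Once the patterns and the signs of the output weights are fixed, the predictions are linear in the remaining parameters. Membership in $\NP$ for a scalar output follows, as observed in \cite{BHJMW}. Froese and Hertrich \cite{FH} prove $\NP$-hardness with two inputs and one output.

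Abrahamsen, Kleist and Miltzow \cite{AKM} prove $\ER$-completeness for specially designed sparse architectures with the identity activation. The closest result to ours is that of \cite{BHJMW}, which covers fully-connected ReLU networks with two inputs and two outputs and shows that arbitrary algebraic numbers can be required as weights. Its nonlinear constraints come from two outputs sharing the same breaklines.

\subsubsection{Several hidden layers}

Boob, Dey and Lan \cite{BDL} prove $\NP$-hardness for two hidden layers when the input dimension grows. Lee \cite{Lee} proves that minimizing the number of neurons in two hidden layers is $\NP$-hard in every fixed input dimension. Brand, Ganian and Rocton \cite{BGR} extend the algorithm of \cite{ABMM} to architectures whose hidden neurons have out-degree one. Doron-Arad and Mossel \cite{DM} study deep networks with parameters of polynomial bit length, a restriction that places ReLU training in $\NP$. None of these works decides whether the unrestricted problem with a scalar output is in $\NP$.

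\subsection{Identifiability and other ingredients}

Parameters of deep ReLU networks are recovered from non-differentiability points in \cite{RK,PL,BBM,GM}. In \cite{BBM}, the first layer is recognized because it alone produces whole hyperplanes of such points, and the deeper layers are reached by induction. On the real line every point is a hyperplane, and a counterexample in \cite{BBM} shows that the layers can then be confused. We replace this criterion by a counting criterion.

Several other ingredients are borrowed. The maximal number of linear pieces of a network on the line, and the zigzag that attains it, are due to Serra, Tjandraatmadja and Ramalingam \cite{STR}, following the folding construction of \cite{MPCB}. Encoding a real number by the slope of a piece that the data constrain only partly is an idea of \cite{BHJMW}. Our reduction starts from a problem of Abrahamsen, Adamaszek and Miltzow \cite{AAM}, and it expresses sums through a variant of the classical identity $x+y=y(1+x/y)$.

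\section{Neural networks}\label{sec:nn}

\subsection{Parameterization of neural networks}

As in \cite{BBM}, layers are numbered from $K$ (input) down to $0$ (output), so there are $K-1$ hidden layers. An architecture is a list $(n_K,\dots,n_0)$ of widths. Its parameters $(\Mbf,\bbf)$ are matrices $M^l\in\RR^{n_l\times n_{l+1}}$ and vectors $b^l\in\RR^{n_l}$, for $l\in\lb0,K-1\rb$. With $\sigma(x)=\max(x,0)$ applied to each coordinate, the network computes
\[
f_{\Mbf,\bbf}=h_0\circ\dots\circ h_{K-1},\qquad
h_0(x)=M^0x+b^0,\qquad h_l(x)=\sigma(M^lx+b^l)\quad(l\geq1).
\]
We write $\QQ(\Mbf,\bbf)$ for the field generated by the parameters.

\subsection{Kinks and knots}

Let $F:\RR\to\RR$ be continuous and piecewise linear, and put $\Delta F(x)=F'(x^+)-F'(x^-)$. A point $x$ is a \emph{convex kink} if $\Delta F(x)>0$ and a \emph{concave kink} if $\Delta F(x)<0$.

The \emph{knots} of a network with one input are the points $-b_i^{K-1}/M_i^{K-1}$, for the neurons $i$ of the first hidden layer with $M_i^{K-1}\neq0$. For the architecture $(1,n,m,1)$, we absorb the absolute values of the output weights into the second hidden layer and write
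\begin{equation}\label{eq:form}
f_{\Mbf,\bbf}=c+\sum_{r=1}^m\varepsilon_r\,\sigma(G_r),\qquad \varepsilon_r\in\{-1,1\}.
\end{equation}
Each $G_r$ is continuous, and it is affine on every interval that contains no knot in its interior. Given $q_1<\dots<q_n$, we set $I_j=(q_j,q_{j+1})$ for $j\in\lb0,n\rb$, with $q_0=-\infty$ and $q_{n+1}=+\infty$.

\subsection{The training problem}

A \emph{data set} $\Dcal$ is a finite set of pairs $(x,y)$ with rational coordinates. A network \emph{fits} $\Dcal$ if $f_{\Mbf,\bbf}(x)=y$ for all $(x,y)\in\Dcal$.

\begin{df}
An instance of $\Train_K$ is a data set and an architecture $(n_K,\dots,n_0)$, with widths written in unary. The question is whether some real parameters fit the data set.
\end{df}

The class $\ER$ consists of the problems that reduce in polynomial time to deciding whether a Boolean combination of integer polynomial equations and inequalities has a real solution. It contains $\NP$, and the inclusion is conjectured to be strict; see \cite{SCM}. Our proofs use one external result.

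\begin{thm}[\cite{AAM}]\label{thm:inv}
It is $\ER$-complete to decide whether a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$ has a solution with all unknowns in $[1/2,2]$.
\end{thm}

\section{Main result}\label{sec:main}

\subsection{Main theorems}

\subsubsection{Completeness statement}

\begin{thm}\label{thm:main}
For every fixed $K\geq3$, the problem $\Train_K$ is $\ER$-complete. It remains so when restricted to the architectures $(1,n,\dots,n,1)$.
\end{thm}

Padding the data with zeros gives the same statement for any fixed input and output dimensions. The second theorem describes what the solutions can look like.

\begin{thm}\label{thm:univ}
Let $K\geq3$, and let $V\subset\RR^d$ be a nonempty compact set defined by polynomial equations with rational coefficients. There are a width $n$ and a data set $\Dcal$ such that, for the architecture $(1,n,\dots,n,1)$ with $K-1$ hidden layers:
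\begin{itemize}
\item some network fits $\Dcal$;
\item whenever $(\Mbf,\bbf)$ fits $\Dcal$, some point of $V$ has all its coordinates in $\QQ(\Mbf,\bbf)$.
\end{itemize}
If $K=3$, this point can be chosen as a continuous function of the ordered knots, and every point of $V$ is obtained from some fit.
\end{thm}

Let $\alpha$ be a real algebraic number. It is the only root of some $P\in\QQ[x]$ in some interval $[a,b]$ with rational endpoints. Taking $V=\{(x,w):P(x)=0,\ w^2=(x-a)(b-x)\}$ gives a data set that can be fitted, but only with $\alpha\in\QQ(\Mbf,\bbf)$.

\subsubsection{An application to risk minimization}

Let $L:\RR^2\to\RR_+$ be a loss that vanishes exactly on the diagonal, and define the empirical risk $\mathcal R(\Mbf,\bbf)=\sum_{(x,y)\in\Dcal}L(f_{\Mbf,\bbf}(x),y)$.

\begin{coro}\label{cor:risk}
Fix $K\geq3$. Given a data set, an architecture $(1,n,\dots,n,1)$ and a rational $\gamma\geq0$, it is $\ER$-hard to decide whether some parameters satisfy $\mathcal R(\Mbf,\bbf)\leq\gamma$. For the squared loss this problem is $\ER$-complete.
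\end{coro}

Hence, unless $\NP=\ER$, deep training cannot be decided by a guess of polynomial length followed by a polynomial-time computation such as a linear or convex quadratic program.

\subsection{Discussion}

\subsubsection{The role of the second hidden layer}

In a shallow network with one output, each knot serves a single function. With two hidden layers, all the functions $G_r$ in \eqref{eq:form} share the same knots. Two affine pieces meet at an unknown knot exactly when their coefficients satisfy a bilinear equation, so sharing the knots creates a nonlinear system. The output shows only a sum of the $\sigma(G_r)$, but the data can arrange for different $G_r$ to be visible in different parts of each interval $I_j$.

\subsubsection{Comparison with the existing work}

The reduction of \cite{BHJMW} uses two outputs to create nonlinear equations, and a planar input to connect gadgets that are far apart. Theorem \ref{thm:main} needs neither. In particular, the linearization by activation patterns of \cite{ABMM} has no analogue for two hidden layers unless $\NP=\ER$. Theorem \ref{thm:univ} shows that restricting the parameters to rational numbers, as in \cite{DM}, can turn a positive instance into a negative one.

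Our results concern exact training in the worst case. The width $n$ grows with the instance, and the data have polynomially many bits.

\subsubsection{A simple example}

Consider the equations $x_1=x_0^2$, $x_2=x_1^2$, \dots, $x_N=x_{N-1}^2$ and $x_N=2$. Their real solutions lie in $[-2,2]^{N+1}$. Propositions \ref{prop:alg} and \ref{prop:data} below turn them into a data set of size polynomial in $N$ that a network with two hidden layers can fit. For every fit, the field $\QQ(\Mbf,\bbf)$ contains $2^{1/2^N}$, a number of degree $2^N$.

\section{Sketch of proof of Theorem \ref{thm:main}}\label{sec:sketch}

\subsection{Identification of the first layer}

When a network has as many kinks as its architecture allows, the knots can be read from the order of the kinks.

\begin{lem}\label{lem:ident}
Let $F$ be computed by a network of architecture $(1,n,m,1)$, written as in \eqref{eq:form}. Then $F$ has at most $(n+1)m+n$ kinks. If equality holds, then:
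\begin{itemize}
\item[(i)] there are $n$ distinct knots $q_1<\dots<q_n$, and $q_j$ is the kink of rank $j(m+1)$ from the left;
\item[(ii)] each $G_r$ has exactly one zero $z_{r,j}$ in each $I_j$, the map $r\mapsto z_{r,j}$ is a bijection onto the kinks in $I_j$, and $\Delta F(z_{r,j})$ has sign $\varepsilon_r$;
\item[(iii)] for all $r\in\lb1,m\rb$ and $j\in\lb1,n\rb$,
\[
|\Delta F(z_{r,j-1})|\,(q_j-z_{r,j-1})=|\Delta F(z_{r,j})|\,(z_{r,j}-q_j).
\]
\end{itemize}
\end{lem}

\subsection{Product systems}

Multiplying the relations (iii) along consecutive knots leads to equations of the following kind.

\begin{df}
A \emph{product system} is given by integers $n\geq4$ and $E\geq1$ and, for each $k\in\lb1,E\rb$, by rational \emph{pivots} $p_{k,j}\in[j+0.4,\,j+0.6]$ for $j\in\lb0,n\rb$, indices $3\leq\alpha_k<\beta_k\leq n$, and a rational $\kappa_k>0$. Its unknowns are $q_4,\dots,q_n$ and its equations are
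\begin{equation}\label{eq:prod}
\prod_{j=\alpha_k+1}^{\beta_k}\rho_{k,j}(q_j)=\kappa_k,\qquad\text{where}\quad
\rho_{k,j}(q)=\frac{q-p_{k,j-1}}{p_{k,j}-q}.
\end{equation}
A solution is \emph{loose} if $|q_j-j|<0.2$ for all $j$, and \emph{tight} if $|q_j-j|\leq0.05$ for all $j$. The system satisfies the conditions $\Cbf$ if:
\begin{itemize}
\item[$\Cbf.a)$] for each $j$, the pivots $p_{1,j},\dots,p_{E,j}$ are distinct;
\item[$\Cbf.b)$] $p_{k,j-1}+p_{k,j}=2j$ for all $k$ and all $j\in\{1,2,3\}$.
\end{itemize}
\end{df}

Condition $\Cbf.a)$ lets the data observe each equation separately. Condition $\Cbf.b)$ is used to realize the first layer with exactly $n$ neurons.

An \emph{elementary system} is a nonempty list of equations of the forms $x=c$ with $c\in\QQ$, $x+y=z$ and $y=x^2$. The unknowns in an equation need not be distinct, and every unknown occurs in some equation.

\begin{prop}\label{prop:alg}
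Let $\mathcal S$ be an elementary system, and let $B\geq1$ be an integer bounding the absolute values of its constants. One can compute in polynomial time a product system that satisfies $\Cbf$ and $n=2E+2$, with the following property. A map $\Psi$, whose coordinates are rational functions over $\QQ$, sends every loose solution to a real solution of $\mathcal S$. Every solution of $\mathcal S$ with coordinates in $[-B,B]$ is the image of a tight solution.
\end{prop}

The obstacle here is that an equation \eqref{eq:prod} involves every knot in its range. We store each value twice, as displacements $t$ and $-t$ of two knots. Symmetric pivots make the two factors cancel, so an equation can skip the values it does not need.

\begin{prop}\label{prop:data}
Given a product system satisfying $\Cbf$, one can compute in polynomial time a data set $\Dcal$ such that, for the architecture $(1,n,2E+2,1)$:
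\begin{itemize}
\item[(i)] every network that fits $\Dcal$ has $n$ distinct knots $q_1<\dots<q_n$, and $(q_4,\dots,q_n)$ is a loose solution;
\item[(ii)] every tight solution is obtained in this way from some network that fits $\Dcal$.
\end{itemize}
\end{prop}

Equation $k$ is carried by two neurons that together clip a steep zigzag $g_k$ to $[-1,1]$. The output shows one narrow ramp of $g_k$ between any two consecutive knots. The data fix the centre of each ramp at a pivot, and they fix the slopes of only two of these ramps. Two further neurons create a kink at every knot without prescribing its position. The number of kinks is then maximal, and Lemma \ref{lem:ident} applies to every fit.

\subsection{Induction}

The two propositions settle the case $K=3$. Greater depths are reached by identifying a region where the first layer is affine and removing that layer.

\begin{lem}\label{lem:fold}
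Let $n\geq3$, $\mathcal A=(1,n_{K-1},\dots,n_1,1)$ and $\mathcal A^+=(1,n,n_{K-1},\dots,n_1,1)$. From a data set $\Dcal$ one can compute, in time polynomial in $n$ and the size of $\Dcal$, a data set $\Dcal^+$ such that $\mathcal A^+$ can fit $\Dcal^+$ if and only if $\mathcal A$ can fit $\Dcal$. Every fit $(\Mbf,\bbf)$ of $\Dcal^+$ yields a fit of $\Dcal$ with parameters in $\QQ(\Mbf,\bbf)$.
\end{lem}

\section{Conclusion}

For fully-connected ReLU networks with a scalar output, the second hidden layer takes exact training from $\NP$ to $\ER$-completeness, and this already happens on the real line. Our construction uses two neurons of the second hidden layer for each equation. We do not know whether the problem remains $\ER$-hard when the width of that layer is bounded.

\appendix

\bigskip
Appendix \ref{app:A} proves the preliminary lemmas. Appendix \ref{app:B} proves Proposition \ref{prop:alg} and derives the main results from it and from Proposition \ref{prop:data}. The latter is proved in Appendix \ref{app:C}.

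\section{Preliminary results}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:ident}]
The $n'\leq n$ distinct knots cut the line into $n'+1$ open intervals, on each of which every $G_r$ is affine. On such an interval, $\sigma(G_r)$ has at most one kink. If it has one, this kink is the only zero of $G_r$ in the interval, and the slope jumps there by $|G_r'|$. So $F$ has at most $m$ kinks per interval, and at most $(n'+1)m+n'$ in total.

Suppose that $F$ has $(n+1)m+n$ kinks. Then $n'=n$, every knot is a kink, and every $I_j$ contains $m$ kinks. This gives (i). In $I_j$ each of the $m$ neurons must produce its own kink $z_{r,j}$, so $\Delta F(z_{r,j})=\varepsilon_r|G_r'(z_{r,j})|$. This gives (ii). Both sides of (iii) equal $|G_r(q_j)|$, by continuity of $G_r$.
\end{proof}

A first layer of $n$ neurons does not span all the piecewise linear functions with $n$ given knots. The next lemma gives a sufficient condition.

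\begin{lem}\label{lem:span}
Let $n\geq3$ and $q_1<\dots<q_n$. Let $g:\RR\to\RR$ be continuous, and affine with slope $t_j$ on each $I_j$. If $t_0=t_2-t_3$, then for some constant $c$,
\[
g(x)=c+(t_3-t_2)\,\sigma(q_3-x)+\sum_{j\neq3}(t_j-t_{j-1})\,\sigma(x-q_j).
\]
\end{lem}

\begin{proof}
The two sides have the same slope on $I_0$ and the same slope jump at each $q_j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fold}]
After a rational affine change of variable, the inputs of $\Dcal$ lie in $(0,1)$. Let $z$ be the continuous piecewise linear function with kinks $1,\dots,n$ such that $z(x)=2x-1$ for $x\leq1$ and, for $j\in\lb1,n+1\rb$, $z(j)=1$ if $j$ is odd and $z(j)=0$ if $j$ is even. Its first slopes are $2,-1,1,-1$, so by Lemma \ref{lem:span} it is computed by one hidden layer of width $n$. It maps each of the intervals $J_0=(1/2,1)$ and $J_j=(j,j+1)$, $j\in\lb1,n\rb$, affinely onto $(0,1)$. Put
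\[
\Dcal^+=\{(x,y):x\in J_0\cup\dots\cup J_n,\ (z(x),y)\in\Dcal\}.
\]

If a function $F$ of architecture $\mathcal A$ fits $\Dcal$, then $F\circ z$ has architecture $\mathcal A^+$ and fits $\Dcal^+$. Conversely, a network that fits $\Dcal^+$ has at most $n$ knots, so some $J_j$ contains none. Its first hidden layer is affine on $J_j$. Compose this affine map with the inverse of $z|_{J_j}$ and absorb the result into the next layer. This gives a network of architecture $\mathcal A$ that fits $\Dcal$ and has parameters in $\QQ(\Mbf,\bbf)$.
\end{proof}

\section{Main theorems}\label{app:B}

\subsection{Proof of Proposition \ref{prop:alg}}

\paragraph{Step 1: multiplicative equations.}
Put $R=100B$ and $\mu=1/(10R)$. Replace the equations of $\mathcal S$ as follows, with a new unknown $v$ for each sum:
\begin{align*}
x=c&\quad\text{becomes}\quad 1+\mu x=1+\mu c;\\
y=x^2&\quad\text{becomes}\quad (1+\mu x)(1-\mu x)=1-\mu^2y;\\
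x+y=z&\quad\text{becomes}\quad (1+2\mu v)(1+2\mu y)=1+2\mu x\ \text{ and }\ (1+\mu v)(1+2\mu y)=1+\mu z.
\end{align*}
In the last line, the first equation says that $v(1+2\mu y)=x-y$, and the second then says that $x+y=z$. So every solution of the new system $\mathcal S'$ gives a solution of $\mathcal S$. Conversely, a solution of $\mathcal S$ in $[-B,B]$ extends to a solution of $\mathcal S'$ in $[-3B,3B]$.

As long as its factors are nonzero, each equation of $\mathcal S'$ can be written
\begin{equation}\label{eq:mult}
\prod_i(1+\nu_ix_i)^{\pm1}=\lambda,\qquad |\nu_i|\leq\frac1{5R},\quad\lambda\in\QQ,\quad\lambda>0.
\end{equation}
Call each factor of each equation \eqref{eq:mult} a \emph{slot}, and number the slots from $1$ to $N$. Several slots may carry the same unknown.

For $|t|<0.2$ and $|\nu|\leq1/(5R)$, define $X(t)=Rt/(1+2t)$ and $A(\nu)=1/(2+R\nu)$. Then $A(\nu)\in(0.45,0.6)$ and
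\begin{equation}\label{eq:mob}
\frac{A(\nu)+t}{1/2+t}=2A(\nu)\,\bigl(1+\nu X(t)\bigr).
\end{equation}
In particular $1+\nu X(t)>0$. Every $x\in[-3B,3B]$ equals $X(t)$ for $t=x/(R-2x)$, and this $t$ satisfies $|t|\leq0.05$.

\paragraph{Step 2: the pivots.}
The product system has four families of equations:
\begin{enumerate}
\item one for each even $j\in\lb6,4N+2\rb$;
\item one for each slot;
\item one for each pair of slots that carry the same unknown;
\item one for each equation of $\mathcal S'$.
\end{enumerate}
Their number $E$ is at least $3N$, so $n=2E+2$ satisfies $n\geq4N+3$. We describe the pivots by their distances to the odd integers:
\[
p_{k,j-1}=j-\ell_{k,j},\qquad p_{k,j}=j+r_{k,j}\qquad(j\text{ odd}).
\]
Thus $\rho_{k,j}(j+t)=(\ell_{k,j}+t)/(r_{k,j}-t)$ for odd $j$. Put $a_k=0.4+k/(40E)$ and $a_k'=0.4+(E+k)/(40E)$. These are $2E$ distinct numbers in $[0.4,0.45]$. Unless stated otherwise, $\ell_{k,j}=r_{k,j}=a_k$. These \emph{default} pivots are symmetric about every integer.

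\paragraph{Step 3: the equations.}
The first two families use default pivots and $\kappa_k=1$.

In the first family, take $(\alpha_k,\beta_k)=(j-1,j)$. With $q_j=j+t$, the equation reads $(1-a_k+t)/(1-a_k-t)=1$. It is equivalent to $q_j=j$.

In the second family, for the slot $i$, take $(\alpha_k,\beta_k)=(4i,4i+3)$. Write $q_{4i+1}=4i+1+t_i$ and $q_{4i+3}=4i+3+t_i'$. Since $q_{4i+2}=4i+2$, the equation reads $(a_k+t_i)(a_k+t_i')=(a_k-t_i)(a_k-t_i')$. It is equivalent to $t_i'=-t_i$.

In the last two families, take $(\alpha_k,\beta_k)=(4,4N+3)$. Given the previous equations, the even indices contribute a known positive rational constant to the product \eqref{eq:prod}. If we set $\ell_{k,4i+1}=A_i$ and $r_{k,4i+3}=A_i'$, the two odd indices of slot $i$ contribute
\[
\frac{A_i+t_i}{a_k-t_i}\cdot\frac{a_k-t_i}{A_i'+t_i}=\frac{A_i+t_i}{A_i'+t_i}.
\]
This factor is $1$ for default pivots. By choosing $\kappa_k$, we can therefore prescribe any positive rational value for a product of such fractions over any chosen set of slots.

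In the third family, for the slots $i$ and $i'$, we impose
\[
\frac{a_k+t_i}{a_k'+t_i}\cdot\frac{a_k'+t_{i'}}{a_k+t_{i'}}=1.
\]
Since $a_k\neq a_k'$, this is equivalent to $t_i=t_{i'}$.

In the fourth family, we use the slots of the given equation \eqref{eq:mult}. We take $(A_i,A_i')=(A(\nu_i),1/2)$ if the exponent of slot $i$ is $+1$, and $(A_i,A_i')=(1/2,A(\nu_i))$ if it is $-1$. By \eqref{eq:mob}, a suitable $\kappa_k$ makes the equation equivalent to \eqref{eq:mult} with $x_i=X(t_i)$.

\paragraph{Step 4: verification.}
Each slot is used by exactly one equation of the fourth family. So, in each unit interval, at most one pivot is at a distance greater than $0.45$ from the odd endpoint. Every other pivot $p_{k,j}$ is at distance $a_k$ or $a_k'$ from it. This proves $\Cbf.a)$. The pivots with $j\leq3$ are default pivots, which proves $\Cbf.b)$.

For a loose solution, give each unknown the value $X(t_i)$, where $i$ is any slot that carries it. By Step 3 this is well defined and solves $\mathcal S'$. Forgetting the unknowns $v$ defines $\Psi$. Conversely, a solution of $\mathcal S$ in $[-B,B]$ determines by Step 1 values $t_i$ with $|t_i|\leq0.05$. Taking $t_i'=-t_i$, and $q_j=j$ for all the other indices, gives a tight solution that $\Psi$ sends to it. All the numbers are computed in polynomial time. \qed

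\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:risk}}

For membership in $\ER$, introduce an unknown for each parameter, and unknowns $u$ and $u'$ for the pre-activation and the activation of each neuron on each example. The relation $u'=\sigma(u)$ is the formula $(u\geq0\wedge u'=u)\vee(u\leq0\wedge u'=0)$. All the other relations are polynomial, and so is a bound on the squared loss.

For hardness, take a system as in Theorem \ref{thm:inv}. Rewrite each equation $xy=1$ as $(x+y)^2=x^2+y^2+2$. For each unknown $x$, add a new unknown $w$ and the equation $2x^2+2w^2+2=5x$. This equation says that $w^2=(x-\frac12)(2-x)$, so it has a real solution $w$ exactly when $x\in[1/2,2]$. Giving a name to each intermediate sum, square and constant produces an elementary system $\mathcal S$. It has a real solution if and only if the original instance is positive. Its constants and all its real solutions are bounded by an absolute constant $B$.

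Apply Proposition \ref{prop:alg} and then Proposition \ref{prop:data}. A solution of $\mathcal S$ gives a tight solution, hence a fit with architecture $(1,n,n,1)$. A fit gives a loose solution, hence a solution of $\mathcal S$. This proves the case $K=3$. For larger fixed $K$, apply Lemma \ref{lem:fold} $K-3$ times with the same width $n$. The size of the instance stays polynomial. The hardness claim of Corollary \ref{cor:risk} is the case $\gamma=0$. \qed

\subsection{Proof of Theorem \ref{thm:univ}}

Using $2xy=(x+y)^2-x^2-y^2$ and naming all intermediate results, rewrite the equations of $V$ as an elementary system whose real solutions project bijectively onto $V$. The added unknowns are polynomials in the original ones. Since $V$ is compact, some integer $B$ bounds all the solutions and constants. Apply Propositions \ref{prop:alg} and \ref{prop:data}.

The knots of a fit belong to $\QQ(\Mbf,\bbf)$, and so do the coordinates of their image under $\Psi$. The map $\Psi$ is continuous on the loose solutions, and every point of $V$ comes from a tight solution, hence from a fit. This proves the case $K=3$. Lemma \ref{lem:fold} carries the two listed properties to every $K>3$. \qed

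\section{Proof of Proposition \ref{prop:data}}\label{app:C}

We repeatedly use the following bound, which holds because the numerator and the denominator both lie in $(0.2,0.8)$:
\begin{equation}\label{eq:ratio}
\frac14<\frac{q-p_{k,j-1}}{p_{k',j}-q}<4\qquad\text{for all }k,k'\text{ and all }q\text{ with }|q-j|<0.2.
\end{equation}

\subsection{The data set}

Let $\Gamma$ be the largest of $4^n$ and the numbers $\kappa_k$ and $1/\kappa_k$. Let $\delta$ be the smallest of $1/10$ and the distances $|p_{k,j}-p_{k',j}|$ with $k\neq k'$. By $\Cbf.a)$, $\delta>0$. Put
\[
w_k=\delta\,\Gamma^{-3k},\qquad S_k=\Gamma/w_k.
\]
Let $\chi_k:\RR\to\{-1,0,1\}$ be the function that equals $-1$ to the left of $p_{k,0}$, and that vanishes and changes sign exactly at $p_{k,0},\dots,p_{k,n}$. Put $\Phi=\sum_k\chi_k$. We define a data set $\Dcal_0$ made of the following \emph{blocks}.

\begin{itemize}
\item \emph{Ramps.} For $k\in\lb1,E\rb$ and $j\in\lb0,n\rb$, write $p=p_{k,j}$, $w=w_k$ and $\eta=(-1)^j$. The ramp $(k,j)$ has inputs $p-2w,\ p-w,\ p,\ p+w,\ p+2w$ and labels $\Phi(p)+\eta\,(-1,-1,0,1,1)$.

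Two ramps of each equation $k$ receive one more point, $\bigl(p+\frac1{2s},\,\Phi(p)+\frac\eta2\bigr)$. They are the ramp $(k,\alpha_k)$ with $s=S_k$ and the ramp $(k,\beta_k)$ with $s=\kappa_kS_k$. In both cases $s\geq1/w_k$.

\item \emph{Teeth.} For $j\in\lb1,n\rb$, the tooth $j$ has inputs $j-0.2,\ j-0.15,\ j-0.1,\ j+0.15,\ j+0.2$ and labels $\Phi(j)+(0,0,1,0,0)$.

\item \emph{Ends.} The left end has inputs $0.1,\ 0.15,\ 0.2$ and labels $\Phi(0)+(1,0,0)$. The right end has inputs $n+0.8,\ n+0.85,\ n+0.9$ and labels $\Phi(n+1)+(0,0,1)$.
\end{itemize}

The \emph{span} of a block is the closed interval between its first and last inputs. Since $w_k\leq\delta/64$, the spans are pairwise disjoint. From left to right we meet the left end, $E$ ramps, tooth $1$, $E$ ramps, and so on up to tooth $n$, $E$ ramps and the right end. The last label of each block equals the first label of the next.

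The data set $\Dcal$ is obtained from $\Dcal_0$ by replacing each input $x<1$ with $(1+x)/2$. This preserves the order of the inputs and moves no block to the right of tooth $1$. All the numbers have polynomial bit length.

\subsection{From a tight solution to a network}

Let $(q_4,\dots,q_n)$ be a tight solution, and put $q_j=j$ for $j\in\{1,2,3\}$. Take any points $p_0<q_1<p_1<\dots<q_n<p_n$. There is a nonzero continuous function, unique up to a scalar factor, that is affine on each $I_j$ and vanishes at each $p_j$. We call it a \emph{zigzag}. Its slopes alternate in sign, and their absolute values satisfy
\begin{equation}\label{eq:zig}
s_j\,(p_j-q_j)=s_{j-1}\,(q_j-p_{j-1}).
\end{equation}

Let $g_k$ be the zigzag with zeros $p_{k,j}$, sign $\chi_k$, and absolute slope $S_k$ on $I_{\alpha_k}$. By \eqref{eq:zig} and \eqref{eq:prod}, its absolute slope on $I_{\beta_k}$ is $\kappa_kS_k$. By \eqref{eq:ratio}, all its absolute slopes are at least $4^{-n}S_k\geq1/w_k$. Hence $|g_k|\geq1$ at every point whose distance to each $p_{k,j}$ is at least $w_k$. The function
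\[
\sigma(g_k+1)-\sigma(g_k-1)-1=\max(-1,\min(g_k,1))
\]
therefore equals $\chi_k$ at these points and at the pivots $p_{k,j}$. At the two additional inputs of equation $k$, it equals the corresponding $\eta/2$.

For $e\in\{0,1\}$, let $u_e$ be a zigzag whose zeros are the points $j\pm0.1$ in $(0,n+1)$ with $j\equiv e\pmod 2$. There is one such point in each $I_j$. Choose the scalar factor so that $u_e$ is positive at the knots $q_j$ with $j\equiv e$ and all its absolute slopes are at least $20$. Then $\sigma(u_e+1)$ equals $1$ at these zeros. It vanishes at every point of $[0,n+1]$ whose distance to each integer of parity $e$ is at least $0.15$. It follows that
\[
F_0=\sum_{k=1}^E\bigl(\sigma(g_k+1)-\sigma(g_k-1)-1\bigr)+\sigma(u_0+1)+\sigma(u_1+1)
\]
fits $\Dcal_0$.

Let $\tau(x)=2x-1$ for $x<1$ and $\tau(x)=x$ for $x\geq1$. Then $F_0\circ\tau$ fits $\Dcal$. Let $g$ be any of the zigzags $g_k$, $u_0$, $u_1$. Its zeros in $I_0,\dots,I_3$ are placed symmetrically about $1$, $2$ and $3$, by $\Cbf.b)$ or by construction. So its first four slopes are $t,-t,t,-t$ for some $t$, and those of $g\circ\tau$ are $2t,-t,t,-t$. By Lemma \ref{lem:span}, all the functions $g\circ\tau$ are affine combinations of the same $n$ neurons, with knots $q_1,\dots,q_n$. Thus $F_0\circ\tau$ is computed by the architecture $(1,n,2E+2,1)$. This proves (ii).

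\subsection{From a network to a loose solution}

Let $m=2E+2$, and let $F$ be computed by a network of architecture $(1,n,m,1)$ that fits $\Dcal$.

\paragraph{Step 1: counting the kinks.}
Consider two inputs of $\Dcal$. If the label increases from the first to the second, then $F'>0$ somewhere between them. If it decreases, then $F'<0$ somewhere between them. If the labels are equal, then $F'\leq0$ somewhere and $F'\geq0$ somewhere between them. Also, if $\xi<\xi'$ and $F'(\xi)<F'(\xi')$, there is a convex kink in $(\xi,\xi')$. The reverse inequality gives a concave kink.

We apply this inside each block.
\begin{itemize}
\item In a ramp with $\eta=1$, the four gaps between the five main inputs contain, in order, points with $F'\leq0$, $F'>0$, $F'>0$ and $F'\leq0$. So there is a convex kink to the left of the central input and a concave kink to its right. For $\eta=-1$ the two types are exchanged.
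\item In a tooth, the four gaps contain points with $F'\leq0$, $F'>0$, $F'<0$ and $F'\geq0$. So there are a convex, a concave and a convex kink, in this order.
\item Each end contains a convex kink.
\end{itemize}
These kinks lie in the interiors of the spans and are distinct. Their number is
\[
2E(n+1)+3n+2=(n+1)m+n.
\]
By Lemma \ref{lem:ident}, $F$ has no other kink, and the conclusions (i)--(iii) of that lemma hold. The kink of rank $j(m+1)$ is the concave kink of tooth $j$. Hence $|q_j-j|<0.2$ for $j\geq2$. Moreover, the concave kinks in $I_j$ are exactly those of the $E$ ramps $(k,j)$.

\paragraph{Step 2: the shape of the ramps.}
The closed interval between two consecutive spans contains no kink, and its endpoints have equal labels. So $F$ is constant on it, and remains so up to the nearest kink on each side.

Consider a ramp $(k,j)$ with $j\geq3$, and write $p=p_{k,j}$ and $\eta=(-1)^j$. On its span, $F$ equals $\Phi(p)-\eta$ up to the first kink and $\Phi(p)+\eta$ after the second. Between the two kinks it is affine, with $F(p)=\Phi(p)$. Let $s_{k,j}>0$ be its absolute slope there. The two kinks are then $p\pm1/s_{k,j}$, the concave one is
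\begin{equation}\label{eq:concave}
p_{k,j}+(-1)^j/s_{k,j},
\end{equation}
and $|\Delta F|=s_{k,j}$ at both. The label at $p+w_k$ forces $1/s_{k,j}\leq w_k$. The two additional points have labels strictly between the constant values, so they lie on the affine parts. We obtain
\begin{equation}\label{eq:slopes}
s_{k,j}\geq1/w_k,\qquad s_{k,\alpha_k}=S_k,\qquad s_{k,\beta_k}=\kappa_kS_k.
\end{equation}

\paragraph{Step 3: crossing a knot.}
By Lemma \ref{lem:ident}(ii), exactly $E$ neurons $r$ have $\varepsilon_r=-1$. For each $j\in\lb3,n\rb$ there is a bijection $\pi_j$ from these neurons to $\lb1,E\rb$ such that $z_{r,j}$ is the concave kink of the ramp $(\pi_j(r),j)$. Let $j\geq4$, $k=\pi_{j-1}(r)$ and $k'=\pi_j(r)$. Substituting \eqref{eq:concave} in Lemma \ref{lem:ident}(iii) gives
\[
s_{k,j-1}\,(q_j-p_{k,j-1})+(-1)^j=s_{k',j}\,(p_{k',j}-q_j)+(-1)^j,
\]
that is,
\begin{equation}\label{eq:cross}
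\frac{s_{k',j}}{s_{k,j-1}}=\frac{q_j-p_{k,j-1}}{p_{k',j}-q_j}.
\end{equation}

\paragraph{Step 4: each neuron stays with one equation.}
Let $r_k$ be the neuron such that $\pi_{\alpha_k}(r_k)=k$. By \eqref{eq:slopes}, \eqref{eq:cross} and \eqref{eq:ratio}, for every $j\in\lb3,n\rb$ and every $k'>k$,
\[
s_{\pi_j(r_k),j}\leq4^nS_k\leq\Gamma^2/w_k<1/w_{k'}\leq s_{k',j}.
\]
Hence $\pi_j(r_k)\leq k$.

We show by induction on $k$ that $\pi_j(r_k)=k$ for all $j\in\lb3,n\rb$. Suppose this holds for all smaller indices. Then $r_k$ differs from $r_1,\dots,r_{k-1}$, because $\pi_{\alpha_k}(r_k)=k$. Since $\pi_j$ is injective, $\pi_j(r_k)\notin\lb1,k-1\rb$, and so $\pi_j(r_k)=k$.

Equation \eqref{eq:cross} now reads $s_{k,j}=\rho_{k,j}(q_j)\,s_{k,j-1}$. Multiplying over $j\in\lb\alpha_k+1,\beta_k\rb$ and using \eqref{eq:slopes}, we get
\[
\prod_{j=\alpha_k+1}^{\beta_k}\rho_{k,j}(q_j)=\frac{s_{k,\beta_k}}{s_{k,\alpha_k}}=\kappa_k.
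\]
Thus $(q_4,\dots,q_n)$ is a loose solution, which proves (i). \qed

\end{document}
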